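\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}
\newtheorem*{thmnoforce}{Theorem~\ref{thm:noforce}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\pr}{pr}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\ccc}{\mathsf{CCC}}
\newcommand{\BB}{\mathbb B}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
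\newcommand{\QQ}{\mathbb Q}
\newcommand{\bS}{\mathbb S}
\newcommand{\cI}{\mathcal I}
\newcommand{\forces}{\Vdash}
\newcommand{\tup}[1]{\langle#1\rangle}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\sys}[1]{\operatorname{Sys}(#1)}

\title{Martin's Axiom without Countable Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bromham and Karagila \cite{BK} asked whether Martin's Axiom implies Dependent Choice, and whether in $\ZF+\DC$ it can be forced by a ccc forcing. We answer both questions in the negative. First, Martin's Axiom for all forcings without uncountable antichains, together with $\aleph_1<2^{\aleph_0}$, is consistent with the existence of an infinite Dedekind-finite set of reals. So it does not even imply countable choice for sets of reals. The proof uses no large cardinals, and rests on a method for iterating ccc forcings while preserving an action of a symmetric group. Second, the Solovay--Tennenbaum theorem is not provable in $\ZF+\DC$: if every set of reals has the Baire property, then no ccc forcing forces $\MA_{\aleph_1}$. No fixed level of $\DC_\kappa$ restores the theorem.
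\end{abstract}
\maketitle

\section{Introduction}
Martin's Axiom states that in a partial order with the countable chain condition, any family of fewer than $2^{\aleph_0}$ dense sets is met by a single filter. It grew out of the work of Solovay and Tennenbaum on Suslin's problem \cite{MS,ST}, which shows that every model of $\ZFC$ has a ccc extension where the axiom holds and the Continuum Hypothesis fails.

The Axiom of Choice appears on both sides of this theorem. The axiom provides filters without defining them, so it looks like a choice principle. And the consistency proof runs through a well-ordered list of forcings, using each one that is still ccc when its turn comes. The order of the list matters, because one ccc forcing can add an uncountable antichain to another.

Martin's Axiom was considered in $\ZF$ by Shannon \cite{Shannon} and by Tachtsis \cite{Tachtsis}. One has to decide first what ``ccc'' means. Karagila and Schweber \cite{KS} separated several definitions, among them $\ccc_2$ (every antichain is countable) and the stronger $\ccc_3$ (every predense set has a countable predense subset). Bromham and Karagila \cite{BK} then proved that under the Principle of Dependent Choice, $\DC$, finite support iterations preserve $\ccc_3$. Their aim was a choiceless theory of Martin's Axiom, and they left two basic problems open. Does the axiom, for either definition, imply $\DC$, or $\DC_{\omega_1}$, or that the two definitions agree \cite[Question~5.1]{BK}? And can it be forced by a $\ccc_3$ forcing in $\ZF+\DC$ \cite[Question~5.2]{BK}?

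Our main theorem answers the first problem. It concerns the stronger of the two axioms, so it covers both.

\begin{thmmain}
If $\ZF$ is consistent, then so is $\ZF$ together with Martin's Axiom for $\ccc_2$ forcings, $\aleph_1<2^{\aleph_0}$, and the existence of an infinite Dedekind-finite set of reals.
\end{thmmain}

In this model countable choice fails for sets of reals, and $\ccc_2$ does not imply $\ccc_3$.

The closest earlier work is that of Horowitz and Shelah \cite{HS1,HS2}. They observed that ccc extensions of a model of $\MA_{\aleph_1}$ can be amalgamated, and used this to build models of $\ZF+\DC$ with no well-ordering of the reals. The consistency of $\MA_{\aleph_1}$ with such a failure of choice is implicit in their work, and we do not claim it. We borrow from them the use of amalgamation, and the idea of forcing with a class of small ccc forcings.

Two new difficulties arise when $\DC$ fails. The axiom can no longer be reduced to well-orderable forcings. For instance, it applies to the Cohen forcing on the Dedekind-finite set itself. Moreover, to keep that set Dedekind-finite we have to treat all the conjugates of a forcing under a symmetric group in the same way, although their product need not be ccc. We deal with the first difficulty by showing that a failure of the chain condition always has a symmetric witness. We deal with the second by forcing with copies of the given forcing attached to new, auxiliary, indices. These are chosen by Ramsey's theorem along a generic linear order, in the spirit of the work of Halpern and L\'evy on the Boolean Prime Ideal theorem \cite{HL}.

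Our second theorem shows that the iteration theorem of \cite{BK} cannot lead to a proof of the Solovay--Tennenbaum theorem in $\ZF+\DC$.

\begin{thmnoforce}
Assume $\ZF+\DC$. If every set of reals has the Baire property, then no $\ccc_3$ forcing forces $\MA_{\aleph_1}(\ccc_3)$. Moreover, for every regular $\kappa>\omega_1$, the non-existence of such a forcing is consistent with $\ZF+\DC_{<\kappa}$.
\end{thmnoforce}

This applies to the models of Solovay \cite{Solovay} and Shelah \cite{Shelah}, and to $L(\mathbb R)$ under determinacy. The obstruction is an ultrafilter that Todorcevic \cite{Tod} defined from a coherent Aronszajn tree. We prove this theorem first, as it is the shorter of the two, and we close with some open questions.

\section{Preliminaries}
A \emph{forcing} is a preordered set, in which $q\leq p$ means that $q$ is stronger than $p$. A \emph{filter} is a non-empty subset that is upwards closed and downwards directed. A Boolean algebra $B$ is used as a forcing through $B^+=B\setminus\{0\}$. We write $\Fn(X,Y)$ for the finite partial functions from $X$ to $Y$. The letters $\kappa,\lambda,\mu,\theta$ denote well-ordered cardinals.

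\begin{definition}
For $i\in\{2,3\}$, $\MA_\lambda(\ccc_i)$ states that for every non-empty $\ccc_i$ forcing and every sequence of $\lambda$ dense subsets of it, some filter meets all of them. \emph{Martin's Axiom for $\ccc_i$ forcings} states that $\MA_\lambda(\ccc_i)$ holds for every $\lambda<2^{\aleph_0}$.\footnote{If $\omega_1$ does not inject into the reals, this is just $\MA_{\aleph_0}(\ccc_i)$. As in $\ZFC$, the case of interest is $\aleph_1<2^{\aleph_0}$.}
\end{definition}

Every $\ccc_3$ forcing is $\ccc_2$ \cite{KS}. The converse holds for well-orderable forcings: given a predense set $D$, use the well-order to find a maximal antichain among the conditions extending members of $D$, and to pick a member of $D$ above each of its elements. For well-orderable forcings, and whenever we work in $\ZFC$, we just write ``ccc''.

In $\ZF$, an antichain in $\Fn(X,2)$ has at most $2^m$ members of size $m$, since any finitely many of them describe disjoint events of probability $2^{-m}$. So every such antichain is a countable union of finite sets.

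\begin{fact}[{\cite{KS}}]\label{fact:omega1}
In $\ZF$, if $\omega_1$ is regular, then it remains a regular cardinal after any $\ccc_3$ forcing.
\end{fact}

A subalgebra $B\subseteq C$ is \emph{regular} if every maximal antichain of $B$ is maximal in $C$.

\begin{fact}[$\ZFC$, \cite{ST}, see {\cite[Chapter~16]{Jech}}]\label{fact:limit}
Let $\tup{B_\xi\mid\xi<\delta}$ be an increasing chain of ccc Boolean algebras, each regular in the later ones, such that $\bigcup_{\xi<\eta}B_\xi$ is dense in $B_\eta$ for every limit $\eta<\delta$. Then the union of the chain is ccc, and every $B_\xi$ is regular in it.
\end{fact}

We also use the standard fact that in $\ZFC$, given $\omega_1$ conditions in a ccc forcing, some condition forces that uncountably many of them are in the generic filter.

Finally, suppose that a group acts on a forcing, and fix a normal filter of subgroups. A name is \emph{symmetric} if its stabiliser is in the filter, and $\HS$ is the class of hereditarily symmetric names. The interpretations of these names by a generic filter form a transitive model of $\ZF$ between the ground model and the generic extension, called a \emph{symmetric extension}. We have $p\forces\varphi(\dot x)$ if and only if $\pi p\forces\varphi(\pi\dot x)$. See \cite[Chapter~15]{Jech}.

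\section{Martin's Axiom cannot always be forced}
\begin{theorem}\label{thm:noforce}
Assume $\ZF+\DC$. If every set of reals has the Baire property, then no $\ccc_3$ forcing forces $\MA_{\aleph_1}(\ccc_3)$. Moreover, for every regular $\kappa>\omega_1$, the non-existence of such a forcing is consistent with $\ZF+\DC_{<\kappa}$.
\end{theorem}

We show that the axiom produces a free ultrafilter on $\omega$, and that a $\ccc_3$ forcing can only add one if the ground model already has something close to it.

\subsection{An ultrafilter from Martin's Axiom}
The combinatorics in the next proof is due to Todorcevic \cite{Tod}. We go through it in order to see that it needs no choice.

\begin{lemma}[$\ZF$]\label{lemma:uf}
If $\omega_1$ is regular and $\MA_{\aleph_1}(\ccc_3)$ holds, then there is a free ultrafilter on $\omega$.
\end{lemma}
\begin{proof}
Consider the forcing of finite partial functions $p$ from $\{\tup{\alpha,\beta}\mid\alpha<\beta<\omega_1\}$ to $\omega$ such that each $p(\cdot,\beta)$ is injective. It is well-orderable. It is also ccc. Indeed, if $Y$ is an uncountable set of conditions, then in $L[Y]$ the true $\omega_1$ is a regular cardinal $\delta$ and $|Y|=\delta$. Apply the $\Delta$-system lemma there to the sets of second coordinates. There are fewer than $\delta$ possible restrictions to the root, so two members of $Y$ are compatible.

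A filter meeting $\aleph_1$ dense sets now gives a sequence of injections $\beta\to\omega$, for $\beta<\omega_1$. Code it by $Z\subseteq\omega_1$. For every set of ordinals $Y$, the model $L[Z,Y]$ satisfies $\ZFC$ and has the correct $\omega_1$. So we may use the pressing down and $\Delta$-system lemmas for sequences of finite sets of countable ordinals.

In $L[Z]$ fix distinct reals $\tup{r_\xi\mid\xi<\omega_1}$, and injections $e_\beta\colon\beta\to\omega$ such that $e_\beta$ and $e_\gamma\restriction\beta$ differ in finitely many places whenever $\beta<\gamma<\omega_1$ \cite[Chapter~II, \S5]{Kunen}. For $\beta\neq\gamma$ let $\Delta(\beta,\gamma)$ be the least point where $e_\beta$ and $e_\gamma$ differ, or $\min\{\beta,\gamma\}$ if there is none. Let $\Delta[X]$ be the set of values of $\Delta$ on pairs from $X$, and put
\[U=\{W\subseteq\omega_1\mid\Delta[X]\subseteq W\text{ for some uncountable }X\subseteq\omega_1\}.\]
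For each $\delta<\omega_1$ there are only countably many functions $e_\beta\restriction\delta$. So every member of $U$ is uncountable.

\begin{claim}
Let $n\geq1$, and for $\alpha<\omega_1$ let $x_\alpha$ be an $n$-tuple of countable ordinals above $\alpha$. There is an uncountable $Y\subseteq\omega_1$ such that for $\alpha<\beta$ in $Y$, the entries of $x_\alpha$ are below $\beta$, and for all $i,j<n$ one of the following holds:
\begin{enumerate}
\item $\Delta(x_\alpha(i),x_\beta(j))=\Delta(x_\alpha(0),x_\beta(0))$;
\item $x_\alpha(i)\neq x_\alpha(j)$ and $\Delta(x_\alpha(i),x_\beta(j))=\Delta(x_\alpha(i),x_\alpha(j))$.
\end{enumerate}
\end{claim}
For limit $\alpha$, the functions $e_{x_\alpha(i)}$ agree with each other on an interval $[\delta_\alpha,\alpha)$ with $\delta_\alpha<\alpha$. Press down and thin out, so that $\delta=\delta_\alpha$, $s_i=e_{x_\alpha(i)}\restriction\delta$ and $k_i=e_{x_\alpha(i)}(\alpha)$ do not depend on $\alpha\in Y$, and the entries of $x_\alpha$ lie below the next element of $Y$. Let $\alpha<\beta$ be in $Y$. If $s_i\neq s_j$, then (2) holds. Suppose that $s_i=s_j$. By injectivity,
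\[e_{x_\beta(j)}(\alpha)=e_{x_\beta(i)}(\alpha)\neq e_{x_\beta(i)}(\beta)=k_i=e_{x_\alpha(i)}(\alpha).\]
So $\Delta(x_\alpha(i),x_\beta(j))$ is the first point of $[\delta,\alpha)$ where $e_{x_\alpha(0)}$ and $e_{x_\beta(0)}$ differ, or $\alpha$ if there is none. This does not depend on $i$ and $j$, so (1) holds. The claim is proved.

Given uncountable $X$ and $X'$, apply the claim to pairs $x_\alpha\in X\times X'$. When $i=j$ only (1) is possible, so $\Delta[\{x_\alpha(0)\mid\alpha\in Y\}]\subseteq\Delta[X]\cap\Delta[X']$. Hence $U$ is a filter.

Given $W\subseteq\omega_1$, let $\PP_W$ be the set of finite $p\subseteq\omega_1$ with $\Delta[p]\subseteq W$, ordered by reverse inclusion. Suppose that $\PP_W$ has an uncountable antichain. We may assume that it is a $\Delta$-system $\tup{p_\alpha\mid\alpha<\omega_1}$, in which the part of $p_\alpha$ outside the root is listed by an $n$-tuple $x_\alpha$ above $\alpha$. Take $Y$ from the claim. For $\alpha<\beta$ in $Y$, some $\Delta(x_\alpha(i),x_\beta(j))$ is outside $W$. As $\Delta[p_\alpha]\subseteq W$, alternative (1) holds for this pair. Therefore $\{x_\alpha(0)\mid\alpha\in Y\}$ witnesses that $\omega_1\setminus W\in U$.

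Suppose instead that $\PP_W$ is ccc. Then there is $\beta$ such that every extension of $\{\beta\}$ has further extensions containing arbitrarily large ordinals. Otherwise, for every $\beta$ we could pick a condition containing $\beta$ all of whose extensions lie below a fixed countable ordinal, and a sparse enough sequence of these would be an uncountable antichain. Applying $\MA_{\aleph_1}(\ccc_3)$ below $\{\beta\}$, we get an uncountable $X$ with $\Delta[X]\subseteq W$. So $W\in U$.

Thus $U$ is a free ultrafilter on $\omega_1$. Let $r\in2^\omega$ be the $U$-limit of the $r_\xi$. Let $f(\xi)$ be the least $n$ with $r_\xi(n)\neq r(n)$, or $0$ if $r_\xi=r$. Then $\{\xi\mid f(\xi)>n\}\in U$ for all $n$, so the image of $U$ under $f$ is a free ultrafilter on $\omega$.
\end{proof}

\subsection{Adding ultrafilters}
Say that an ideal $\cI$ on $\omega$ is \emph{saturated} if it is proper, it contains the finite sets, and every almost disjoint family of sets outside $\cI$ is countable.

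\begin{lemma}[$\ZF+\DC$]\label{lemma:ideal}
If some $\ccc_3$ forcing forces $\MA_{\aleph_1}(\ccc_3)$, then there is a saturated ideal on $\omega$.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:omega1} and Lemma~\ref{lemma:uf}, some condition $p$ forces that some name $\dot U$ is a free ultrafilter on $\omega$. Let $\cI=\{X\subseteq\omega\mid p\forces\check X\notin\dot U\}$. This is a proper ideal containing the finite sets.

Let $\mathcal A$ be an almost disjoint family of sets outside $\cI$. Let $D$ be the set of $q\leq p$ that force $\check X\in\dot U$ for some $X\in\mathcal A$. This $X$ is unique; call it $X_q$. Compatible members of $D$ have the same $X_q$, and every member of $\mathcal A$ is some $X_q$. The union of $D$ with the set of conditions incompatible with all members of $D$ is predense, so it has a countable predense subset $D'$. Every $q\in D$ is compatible with a member of $D'\cap D$. Hence $\mathcal A=\{X_q\mid q\in D'\cap D\}$ is countable.
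\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noforce}]
Let $\cI$ be a proper ideal containing the finite sets. If $\cI$ has the Baire property, then it is meagre, and there is a partition of $\omega$ into finite intervals such that no member of $\cI$ contains infinitely many of them \cite[\S4.1]{BJ}. This classical argument uses nothing beyond $\DC$. Index the intervals by $2^{<\omega}$ and take their unions along branches. This is an uncountable almost disjoint family outside $\cI$. So the first statement follows from Lemma~\ref{lemma:ideal}.

For the second, start with $V\models\ZFC$ and let $c$ be generic for $\Fn(\kappa\times\omega,\omega)$. Let $M$ be the class of sets in $V[c]$ that are hereditarily definable from sequences of ordinals of length ${<}\kappa$. This model of $\ZF$ is closed under ${<}\kappa$-sequences, so it satisfies $\DC_{<\kappa}$. We show that it has no saturated ideal.

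Let $\cI\in M$ be a proper ideal containing the finite sets. It is defined from a sequence of ordinals with a name that does not use some coordinate $\alpha<\kappa$. For each $n\geq1$ fix in $V$ a partition $\tup{K_u\mid u\in2^n}$ of $\omega$ into infinite sets. For $r\in2^\omega\cap V$ let
\[X_r=\{n\geq1\mid c(\alpha,n)\in K_{r\restriction n}\}.\]
These sets are almost disjoint. Suppose that $p$ forces that our definition gives a proper ideal containing $\dot X_r$ and the finite sets. At each $\tup{\alpha,n}\notin\dom p$ with $n\geq1$, apply a permutation of $\omega$ that exchanges $K_{r\restriction n}$ with its complement. The resulting automorphism fixes $p$ and the name of the parameter, and it maps $\dot X_r$ to a name for the complement of $\dot X_r$ modulo a finite set. So $p$ forces that the ideal is not proper, which is absurd. Hence no $X_r$ is in $\cI$. Any $\aleph_1$ of these sets form a family in $M$, so $\cI$ is not saturated there.
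\end{proof}

\section{Martin's Axiom does not imply Countable Choice}
\subsection{Background}
This section is devoted to the main theorem.

\begin{theorem}\label{thm:main}
If $\ZF$ is consistent, then so is $\ZF$ together with Martin's Axiom for $\ccc_2$ forcings, $\aleph_1<2^{\aleph_0}$, and the existence of an infinite Dedekind-finite set of reals.

More precisely, assume $\ZFC$, and let $\kappa$ be an uncountable regular cardinal such that $\mu^{\aleph_1}<\kappa$ for all $\mu<\kappa$. There is a symmetric extension with the same cardinals up to $\kappa$ in which:
\begin{enumerate}
\item there is an infinite Dedekind-finite set of reals;
\item $\lambda$ injects into the reals if and only if $\lambda<\kappa$;
\item $\MA_\lambda(\ccc_2)$ holds for every $\lambda<\kappa$.
\end{enumerate}
\end{theorem}
The first statement follows from the second by taking $\kappa=\aleph_3$ in $L$.

It is tempting to start with a model of $\ZFC$ and Martin's Axiom, and to violate $\DC$ far above the reals. The next proposition explains why we do not proceed in this way.

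\begin{proposition}[$\ZF$]
Assume $\MA_{\aleph_0}(\ccc_2)$, and that countable unions of finite sets are countable. Then $\DC$ follows from $\DC$ for relations on the reals.
\end{proposition}
\begin{proof}
Let $T$ be a non-empty tree of finite sequences with no maximal nodes. A condition is an injection $p\colon F\to2^l$, where $F$ is a finite non-empty subtree of $T$ whose maximal nodes all have the same length $k_p<l$. Let $q\leq p$ if $\dom p\subseteq\dom q$ and $p(x)\subseteq q(x)$ for all $x\in\dom p$. Two conditions are compatible exactly when they are compatible as elements of $\Fn(T\times\omega,2)$, so this forcing is $\ccc_2$. Take a filter meeting the sets $\{p\mid k_p\geq n\}$. The union of the domains of its members is a subtree of $T$ with no maximal nodes, and the filter injects this subtree into $2^\omega$. So it has a branch.
\end{proof}

From now until the end of the proof of Theorem~\ref{thm:main}, the ground model satisfies $\ZFC$.

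\subsection{Systems and iterands}
Fix a set $I$ of size $\aleph_1$, disjoint from the ordinals. Let $\Gamma$ be the group of permutations of $I$ that move finitely many points, and for finite $s\subseteq I$ let $\fix(s)$ be the pointwise stabiliser of $s$. We write $Z^{(n)}$ for the set of injective $n$-tuples from a set $Z$.

Suppose that $\Gamma$ acts on a set. A finite $s\subseteq I$ \emph{supports} an element if $\fix(s)$ fixes it. Likewise, $s$ supports a subset that is invariant under $\fix(s)$, and a function that commutes with $\fix(s)$. A function supported by $\varnothing$ is \emph{equivariant}. A set with a $\Gamma$-action is \emph{nominal} if each of its elements has a finite support \cite{Pitts}.

\begin{definition}
A \emph{system} is a non-trivial ccc Boolean algebra with a nominal action of $\Gamma$ by automorphisms, in which every finitely supported subset has a supremum. A system $C$ \emph{extends} $B$, written $B\lessdot C$, if $B$ is a regular subalgebra of $C$ and the actions agree on $B$.
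\end{definition}

If $\PP$ is a ccc forcing with a nominal action by automorphisms, then the finitely supported elements of its Boolean completion form a system, $\sys\PP$, of size at most $(|\PP|+2)^{\aleph_0}$. A $\lessdot$-chain is \emph{continuous} if at each limit stage it takes $\operatorname{Sys}$ of the union of the earlier stages. By Fact~\ref{fact:limit}, a continuous chain can always be continued at a limit stage.

\begin{lemma}\label{lemma:union}
Let $C$ be the union of a $\lessdot$-directed family of systems. Suppose that $C$ is ccc, and that each countable subset of $C$ lies in a member of the family. Then $C$ is a system extending every member of the family.
\end{lemma}
\begin{proof}
Each member is regular in $C$ by directedness. Let $Y\subseteq C$ be finitely supported. By the ccc, some countable $Y_0\subseteq Y$ has the same upper bounds as $Y$. Take a member $B$ containing $Y_0$. Then $Y\cap B$ has a supremum in $B$, and by regularity this is the supremum of $Y$ in $C$.
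\end{proof}

\begin{lemma}\label{lemma:indep}
Let $B$ be a system, let $s$ support $b\in B^+$, and let $t\subseteq s$. If $\pi\in\fix(t)$ maps $s\setminus t$ outside of $s$, then $b\wedge\pi b\neq0$.
\end{lemma}
\begin{proof}
Choose $\pi_\alpha\in\fix(t)$, for $\alpha<\omega_1$, such that the images of $s\setminus t$ are pairwise disjoint. For some $\alpha\neq\beta$ we have $\pi_\alpha b\wedge\pi_\beta b\neq0$. Now apply $\rho\in\Gamma$ such that on $s$, $\rho\pi_\alpha$ is the identity and $\rho\pi_\beta$ agrees with $\pi$.
\end{proof}

The next lemma will show that a forcing which is $\ccc_2$ in our symmetric extension is ccc in the full generic extension.

\begin{lemma}\label{lemma:antichain}
Let $t\subseteq I$ be finite. Suppose that $\fix(t)$ acts by automorphisms on a forcing $\PP$, and that every condition has a finite support containing $t$. If $\PP$ is not ccc, then it has a finitely supported antichain of size $\aleph_1$.
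\end{lemma}
\begin{proof}
Let $\tup{p_\alpha\mid\alpha<\omega_1}$ be an antichain. We may assume that $p_\alpha$ is supported by $r\cup s_\alpha$, where $t\subseteq r$, and the $s_\alpha$ have the same size $n$ and are disjoint from each other and from $r$. Suppose that $\alpha\neq\beta$, that $\pi,\rho\in\fix(r)$, and that $\pi s_\alpha\cap\rho s_\beta=\varnothing$. Then a single element of $\fix(r)$ agrees with $\pi$ on $s_\alpha$ and with $\rho$ on $s_\beta$. So $\pi p_\alpha$ and $\rho p_\beta$ are incompatible. It follows that for a generic filter $G$, any two members of
\[S=\{\{\alpha\}\cup\pi s_\alpha\mid\alpha<\omega_1,\ \pi\in\fix(r),\ \pi p_\alpha\in G\}\]
intersect.

A \emph{transversal} is a set that meets every member of $S$. Let $K$ be the union of all minimal transversals of size at most $n+1$. Then $K$ is finite. To see this, form a tree of finite sets, starting from $\varnothing$: at a node that is not a transversal, choose a member of $S$ which it misses, and branch by adding one of the $n+1$ points of that member. Every minimal transversal of size at most $n+1$ occurs within $n+1$ steps. Also, every member of $S$ is a transversal, so it contains a minimal one and therefore meets $K$.

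Let $\dot K$ be the natural name for $K$. If $q\forces\dot K=\check K$ and $\pi\in\fix(r)$, then $\pi q$ forces that $\dot K$ is $\pi K$, where $\pi$ fixes the ordinals. There are two cases.

Suppose that some $q$ forces $\dot K=\check K$ for a set $K$ containing some $j\in I$. Note that $j\notin r$. Choose a finite $s\supseteq r$ with $j\notin s$, such that $s\cup\{j\}$ supports $q$ and contains $K\cap I$. For $i\in I\setminus s$ let $q_i$ be the image of $q$ under the transposition of $j$ and $i$, with $q_j=q$. Then $q_i$ forces that $\dot K\cap(I\setminus s)=\{i\}$. So $\{q_i\mid i\in I\setminus s\}$ is an antichain of size $\aleph_1$, and it is supported by $s$.

Otherwise, $\dot K$ is forced to be a set of ordinals, so $p_\alpha\forces\alpha\in\dot K$. Choose $q_\alpha\leq p_\alpha$ deciding that $\dot K$ is $K_\alpha$. Thin out so that the $K_\alpha$ are distinct, and the $q_\alpha$ have supports of the same size, all containing $r$. Moving each $q_\alpha$ by an element of $\fix(r)$, we may assume that these supports are equal. This does not change the value decided for $\dot K$, so we have the required antichain.
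\end{proof}

It is convenient to present a name for a forcing by saying which finite sets of conditions have a lower bound. Let $B$ be a Boolean algebra. A \emph{$B$-valued family on $T$} is a function $h\colon[T]^{<\omega}\to B$ such that $h(\varnothing)=1$, and $h(F')\leq h(F)$ whenever $F\subseteq F'$. Given a generic $H\subseteq B$, it defines the forcing $\QQ_h=\{F\mid h(F)\in H\}$, ordered by reverse inclusion. The two-step iteration is
\[B\ast h=\{\tup{b,F}\mid0\neq b\leq h(F)\},\]
where $\tup{b',F'}\leq\tup{b,F}$ if $b'\leq b$ and $F'\supseteq F$. Two conditions are compatible if and only if
\begin{equation}\label{eq:compat}
b\wedge b'\wedge h(F\cup F')\neq0.
\end{equation}
We say that $h$ is \emph{ccc over $B$} if $B\ast h$ is ccc. By \eqref{eq:compat}, an antichain remains an antichain when $B$ or $T$ is enlarged.

Given families $h_x$ on $T_x$, for $x\in S$, their \emph{product} $\bigotimes_{x\in S}h_x$ is the family on $\{\tup{x,\tau}\mid x\in S,\ \tau\in T_x\}$ given by $F\mapsto\bigwedge_x h_x(F_x)$, where $F_x$ is the section of $F$ at $x$. It names the finite support product of the $\QQ_{h_x}$. By the $\Delta$-system lemma, it is ccc over $B$ if all its finite subproducts are.

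\begin{definition}
An \emph{iterand} over a system $B$ is a finitely supported $B$-valued family on a nominal set. We say that $B$ is \emph{productive} if $h\otimes k$ is ccc over $B$ whenever $h$ and $k$ are iterands that are ccc over $B$.
\end{definition}

Suppose that an iterand $h$ on $T$ is supported by $t$, and let $\bar t\in I^{(n)}$ enumerate $t$. For $\bar x\in I^{(n)}$, the \emph{conjugate} $h_{\bar x}$ is defined by $h_{\bar x}(\pi F)=\pi h(F)$, where $\pi\in\Gamma$ is any permutation with $\pi\bar t=\bar x$. The map $\tup{\bar x,F}\mapsto h_{\bar x}(F)$ is equivariant.

We say that an extension $C$ of $B$ \emph{has a generic for $h$} if there is $g\colon T\to C$, supported by $t$, such that $C$ forces that $\{\tau\mid g(\tau)\in\dot H\}$ is the union of a $V[\dot H\cap B]$-generic filter on $\QQ_h$.

If $B\lessdot C$ and $c\in C$, let $\pr(c)=\bigwedge\{b\in B\mid c\leq b\}$. This exists in $B$, since the set is finitely supported. The map $\pr$ is equivariant, and for $b\in B$ we have $b\wedge c=0$ if and only if $b\wedge\pr(c)=0$.

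\begin{lemma}\label{lemma:use}
Let $B$ be a productive system.
\begin{enumerate}
\item If $h$ is an iterand on $T$ that is ccc over $B$, then some extension of $B$, of size at most $(|B|+|T|+\aleph_1)^{\aleph_0}$, has a generic for $h$.
\item If $C_1$ and $C_2$ extend $B$, then there are a system $D$, of size at most $(|C_1|+|C_2|)^{\aleph_0}$, and equivariant regular embeddings $e_i\colon C_i\to D$ that agree on $B$, such that $e_1(c_1)\wedge e_2(c_2)\neq0$ whenever $\pr(c_1)\wedge\pr(c_2)\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Every conjugate of $h$ is ccc over $B$. By productivity, so is the equivariant iterand $h^*=\bigotimes_{\bar x\in I^{(n)}}h_{\bar x}$. The system $\sys{B\ast h^*}$ extends $B$. Let $g(\tau)$ be the Boolean value of the statement that $\tup{\bar t,\tau}$ appears in the second coordinate of a condition in the generic filter.

(2) Let $h_i(F)=\pr(\bigwedge F)$ for finite $F\subseteq C_i$. The map $\tup{b,F}\mapsto b\wedge\bigwedge F$ from $B\ast h_i$ onto $C_i^+$ is equivariant, and it preserves order and incompatibility. So it identifies $\sys{B\ast h_i}$ with $C_i$, and $h_i$ is ccc over $B$. Let $D=\sys{B\ast(h_1\otimes h_2)}$. Each $B\ast h_i$ is a regular suborder of $B\ast(h_1\otimes h_2)$, which gives $e_i$. As $c_i$ corresponds to $\tup{\pr(c_i),\{c_i\}}$, the last statement follows from \eqref{eq:compat}.
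\end{proof}

\subsection{Productive systems}
The following is the heart of the proof.

\begin{theorem}\label{thm:productive}
If $B$ is a system and $|B|\leq\theta=\theta^{\aleph_1}$, then $B$ has a productive extension of size at most $\theta$.
\end{theorem}

If the group acted trivially, we could force $\MA_{\aleph_1}$. That is, whenever $h\otimes k$ is not ccc, we would force with $h$ and so destroy the chain condition of $k$. Here we can only force with an invariant set of conjugates of $h$, and there may be no non-empty such set with a ccc product. In that case we will destroy the chain condition of $h$ instead, using conjugates whose indices lie outside of $I$.

So we need to evaluate a nominal set $T$ at an arbitrary set of indices $Z$. An injection from a support of $\tau\in T$ into $I$ acts on $\tau$ in the same way as any element of $\Gamma$ extending it. Let $T[Z]$ be the set of pairs $\tup{f,\tau}$, where $f$ injects a finite support of $\tau$ into $Z$. We identify $\tup{f,\tau}$ with $\tup{f',\tau'}$ if $(gf)\tau=(gf')\tau'$ for some, equivalently any, injection $g$ of the union of their ranges into $I$. The following properties are immediate.
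\begin{itemize}
\item For $Z\subseteq I$, $T[Z]$ is the set of elements of $T$ with a support contained in $Z$.
\item An injection $Z\to Z'$ induces an injection $T[Z]\to T[Z']$, functorially. We treat inclusions as inducing inclusions. Then $T[Z]$ is the union of the $T[s]$ for finite $s\subseteq Z$.
\item Equivariant finitary relations and operations extend to $T[Z]$, by moving their arguments into $I$. They are respected by the induced injections.
\end{itemize}
In particular, if $B$ is a system then $B[Z]$ is a Boolean algebra. It is ccc, since any $\aleph_1$ of its elements can be moved into $B$. If $h$ is an iterand on $T$, then $h_{\bar x}$ is a $B[Z]$-valued family on $T[Z]$ for every $\bar x\in Z^{(n)}$.

We first isolate the combinatorics.

\begin{lemma}\label{lemma:ramsey}
Let $n\geq1$. Suppose that some finite sets of injective $n$-tuples are called \emph{good}, that $\varnothing$ is good, that subsets of good sets are good, and that goodness is invariant under injective renamings of the points. Then we can assign to every linear order $L$ a set $J(L)\supseteq L$ and a set $S(L)\subseteq J(L)^{(n)}$ such that:
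\begin{enumerate}
\item Order embeddings $L\to L'$ extend functorially to injections $J(L)\to J(L')$, which map $S(L)$ into $S(L')$ and $J(L)\setminus L$ into $J(L')\setminus L'$.
\item If $L$ is finite, so is $J(L)$. In general, $J(L)$ and $S(L)$ are the unions of the images of $J(L_0)$ and $S(L_0)$ for finite $L_0\subseteq L$.
\item Every finite subset of $S(L)$ is good.
\item If $L$ has $n$ elements, listed in increasing order by $\bar a$, then either $\bar a\in S(L)$, or $S(L)\cup\{\bar a\}$ is not good.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mu=\beth_n^+$. By Zorn's lemma, take a maximal $S\subseteq\mu^{(n)}$ all of whose finite subsets are good. For each increasing $n$-tuple $\bar a$ from $\mu$ choose a finite $u_{\bar a}\subseteq S$ as follows. If $\bar a\in S$, then $u_{\bar a}=\{\bar a\}$. Otherwise, $u_{\bar a}\cup\{\bar a\}$ is not good.

By the Erd\H{o}s--Rado theorem there is an infinite $M\subseteq\mu$ on whose increasing tuples both $m=|u_{\bar a}|$ and the truth value of $\bar a\in S$ are constant. List the entries of the $m$ tuples in $u_{\bar a}$ consecutively as $f_0(\bar a),\dots,f_{mn-1}(\bar a)$.

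A \emph{term} over a linear order $L$ is either an element of $L$, or a formal expression $f_i(\bar a)$ with $\bar a$ an increasing $n$-tuple from $L$. Terms over $M$ have values in $\mu$. By Ramsey's theorem we may shrink $M$ to an infinite set so that whether two terms over $M$ have equal values depends only on their function symbols and on the relative order of their arguments.

Identify two terms over $L$ if they have the same value under some, equivalently any, order embedding of their arguments into $M$. This is an equivalence relation, as the arguments of three terms can be embedded together. Let $J(L)$ be the quotient. Distinct elements of $L$ are not identified, so we may regard $L$ as a subset of $J(L)$. Let $S(L)$ consist of the tuples
\[\tup{f_{ln}(\bar a),\dots,f_{ln+n-1}(\bar a)},\qquad l<m,\quad\bar a\text{ increasing in }L.\]

A term $f_i(\bar a)$ is never identified with an element $b$ of $L$ outside $\bar a$, because there are two embeddings into $M$ that agree on $\bar a$ and differ on $b$. Now (1) and (2) are clear. If $L$ is finite, an embedding of $L$ into $M$ induces an injection $J(L)\to\mu$ which maps $S(L)$ into $S$. This gives (3). If $L$ is listed by $\bar a$, then this injection maps $S(L)$ onto the set $u$ chosen for the image of $\bar a$, which gives (4).
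\end{proof}

\begin{lemma}\label{lemma:kill}
Let $h$ and $k$ be iterands over a system $B$, with $h$ an iterand on $T$, and suppose that $h\otimes k$ is not ccc over $B$. Then $B$ has an extension $C$, of size at most $(|B|+|T|+\aleph_1)^{\aleph_0}$, such that at least one of $h$ and $k$ is not ccc over $C$.
\end{lemma}
\begin{proof}
Let $t$ be a non-empty support of $h$, enumerated by $\bar t\in I^{(n)}$. For disjoint sets $J$ and $X$, and $S\subseteq J^{(n)}$, let
\[\PP(J,X,S)=B[J\cup X]\ast\bigotimes_{\bar x\in S}h_{\bar x}^X,\]
where $h^X_{\bar x}$ is the restriction of $h_{\bar x}$ to the finite subsets of $T[\bar x\cup X]$. The point of this restriction is that a condition in the factor $\bar x$ cannot mention any index in $J$ other than those in $\bar x$. By \eqref{eq:compat}, enlarging $J$, $X$ or $S$ does not affect the compatibility of two conditions.

Let $u$ be a finite set of injective $n$-tuples, and let $J_u$ be the set of their entries. Call $u$ \emph{good} if $\PP(J_u,X,u)$ is ccc, where $X$ is a set of size $\aleph_1$ disjoint from $J_u$. An antichain of size $\aleph_1$ in any $\PP(J',X',u)$ can be moved into $\PP(J_u,X,u)$, by an injection which fixes $J_u$ and sends all the other indices involved into $X$. Consequently:
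\begin{itemize}
\item if $u$ is good, then every $\PP(J,X,u)$ is ccc;
\item if $u$ is not good, then $\PP(J,X,u)$ is not ccc whenever $X$ is uncountable.
\end{itemize}
So goodness satisfies the hypotheses of Lemma~\ref{lemma:ramsey}. Take $J(L)$ and $S(L)$ from that lemma. For $L\subseteq I$ we keep the points of $J(L)\setminus L$ outside of $I$, and we suppress the injections induced by inclusions of linear orders. By (3) of the lemma, $\PP(J(L),X,S(L))$ is always ccc.

Let $\QQ$ be the set of all $\tup{L,X,b,F}$ such that $L$ is a linear order on a finite subset of $I$, $X\subseteq I\setminus L$ is finite, and $\tup{b,F}\in\PP(J(L),X,S(L))$. Put $\tup{L',X',b',F'}\leq\tup{L,X,b,F}$ if $L$ is a suborder of $L'$, $X\subseteq X'$, $b'\leq b$ and $F'\supseteq F$. By functoriality $\Gamma$ acts on $\QQ$, and $\tup{L,X,b,F}$ is supported by $L\cup X$. Also $|\QQ|\leq|B|+|T|+\aleph_1$.

\emph{$\QQ$ is ccc.} Let $\tup{L_\alpha,X_\alpha,b_\alpha,F_\alpha}$ be given for $\alpha<\omega_1$. We may assume that the sets $L_\alpha\cup X_\alpha$ form a $\Delta$-system, and that the conditions agree on the partition and the order of the root. Then $L^*=\bigcup_\alpha L_\alpha$ is disjoint from $X^*=\bigcup_\alpha X_\alpha$, and it carries a linear order extending every $L_\alpha$. For some $\alpha\neq\beta$, the conditions $\tup{b_\alpha,F_\alpha}$ and $\tup{b_\beta,F_\beta}$ are compatible in $\PP(J(L^*),X^*,S(L^*))$. Let $L$ be $L_\alpha\cup L_\beta$ with the order from $L^*$, and let $X=X_\alpha\cup X_\beta$. The common extension given by \eqref{eq:compat} lies in $\PP(J(L),X,S(L))$. So it yields a common extension in $\QQ$.

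\emph{$B$ embeds into $\sys\QQ$.} Let $\dot H$ name the set of $a\in B$ such that some $\tup{L,X,b,F}$ in the generic filter satisfies $b\leq a$ in $B[J(L)\cup I]$. This is forced to be a filter. We check that it is generic. Let $Y$ be a maximal antichain of $B$, and let $\tup{L,X,b,F}\in\QQ$. As $Y$ is countable, some countable $Z\subseteq I$ contains $L\cup X$ and a support of each member of $Y$. Take an injection $J(L)\cup Z\to I$ that fixes $Z$. The image of $b$ is compatible with some $a\in Y$, and therefore $b\wedge a\neq0$. Enlarge $X$ to a finite $X'\subseteq I\setminus L$ such that $L\cup X'$ supports $a$. Then $\tup{L,X',b\wedge a,F}$ extends our condition and forces $a\in\dot H$.

Moreover, if $s$ supports $a\in B^+$, then $\tup{\varnothing,s,a,\varnothing}$ forces $a\in\dot H$. So $a\mapsto\bv{a\in\dot H}$ is an equivariant regular embedding, and we may regard $C=\sys\QQ$ as an extension of $B$. Note that in $C$, a condition $\tup{L,X,b,F}$ is below $a\in B$ if $b\leq a$, and is disjoint from $a$ if $b\wedge a=0$.

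Let $L_0$ be $t$, ordered as in $\bar t$. By (4) of Lemma~\ref{lemma:ramsey} there are two cases.

\emph{Case 1: $\bar t\in S(L_0)$.} Let $\tup{b_\alpha,F_\alpha,F'_\alpha}$, for $\alpha<\omega_1$, be an antichain in $B\ast(h\otimes k)$, where $F_\alpha$ and $F'_\alpha$ are the parts belonging to $h$ and to $k$. Choose a finite $X_\alpha\subseteq I\setminus t$ such that $t\cup X_\alpha$ supports $b_\alpha$ and each element of $F_\alpha$. Let
\[c_\alpha=\tup{L_0,X_\alpha,b_\alpha,\{\bar t\}\times F_\alpha}\in\QQ.\]
Then $c_\alpha\leq k(F'_\alpha)$. If $\alpha\neq\beta$ and $\tup{L,X,b,F}$ extends both $c_\alpha$ and $c_\beta$, then $b\leq b_\alpha\wedge b_\beta\wedge h(F_\alpha\cup F_\beta)$, and so $b\wedge k(F'_\alpha\cup F'_\beta)=0$. Hence the conditions $\tup{c_\alpha,F'_\alpha}$ form an antichain in $C\ast k$.

\emph{Case 2: $S(L_0)\cup\{\bar t\}$ is not good.} Then $\bar t\notin S(L_0)$, and there is an antichain $\tup{b_\alpha,F_\alpha}$, for $\alpha<\omega_1$, in $\PP(J(L_0),I\setminus t,S(L_0)\cup\{\bar t\})$. Let $E_\alpha$ be the section of $F_\alpha$ at $\bar t$, and let $F^-_\alpha$ be the rest of $F_\alpha$. The elements of $E_\alpha$ use only indices from $t\cup(I\setminus t)=I$, so $E_\alpha\subseteq T$. Choose a finite $X_\alpha\subseteq I\setminus t$ containing the indices from $I\setminus t$ that are used by $\tup{b_\alpha,F_\alpha}$, and let
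\[c_\alpha=\tup{L_0,X_\alpha,b_\alpha,F^-_\alpha}\in\QQ.\]
Then $c_\alpha\leq h(E_\alpha)$. If $\alpha\neq\beta$ and $\tup{L,X,b,F}$ extends both $c_\alpha$ and $c_\beta$, then $b$ is below $b_\alpha\wedge b_\beta$ and below $h_{\bar x}((F_\alpha\cup F_\beta)_{\bar x})$ for every $\bar x\in S(L_0)$. Since we started with an antichain, $b\wedge h(E_\alpha\cup E_\beta)=0$. Hence the conditions $\tup{c_\alpha,E_\alpha}$ form an antichain in $C\ast h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:productive}]
Note that $\theta\geq2^{\aleph_1}\geq\aleph_2$. Over a system of size at most $\theta$ there are, up to isomorphism, at most $\theta$ pairs of iterands on sets of size at most $\aleph_1$. We build a continuous chain $\tup{B^\xi\mid\xi\leq\omega_2}$ of systems of size at most $\theta$, starting with $B$. To pass from $B^\xi$ to $B^{\xi+1}$, list all such pairs over $B^\xi$ whose product is not ccc, and apply Lemma~\ref{lemma:kill} to each in turn along a continuous chain. This is possible because a failure of the ccc persists in extensions.

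By Lemma~\ref{lemma:union}, $C=B^{\omega_2}$ is the union of the earlier systems. Suppose that $h$ and $k$ are iterands over $C$ and that $C\ast(h\otimes k)$ has an antichain of size $\aleph_1$. Restrict $h$ and $k$ to $\Gamma$-invariant sets of size at most $\aleph_1$ that contain all the elements mentioned in the antichain. For some $\xi<\omega_2$, the restrictions are iterands over $B^\xi$ and the antichain is a subset of the corresponding iteration over $B^\xi$. So one of the restrictions is not ccc over $B^{\xi+1}$. Therefore one of $h$ and $k$ is not ccc over $C$.
\end{proof}

\subsection{The model}
Fix $\kappa$ as in Theorem~\ref{thm:main}. Call a set \emph{small} if its size is less than $\kappa$. By Theorem~\ref{thm:productive}, every small system has a small productive extension.

Let $B_0$ be a copy of $\sys{\Fn(I\times\omega,2)}$ whose underlying set is a subset of $\kappa$. Let $\dot a_i$ name the Cohen real with index $i\in I$, so that $\pi\dot a_i=\dot a_{\pi i}$. Let $\KK$ be the set of small systems that extend $B_0$ and whose underlying sets are subsets of $\kappa$, with extensions being stronger conditions. Any small extension of a member of $\KK$ can be relabelled so as to be in $\KK$, and we do this without comment.

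In a descending play of length less than $\kappa$, the player who moves at the limit stages can keep the chain continuous. So $\KK$ is ${<}\kappa$-strategically closed, and it adds no new ${<}\kappa$-sequences of ground model elements. For $\lambda<\kappa$, each $B\in\KK$ has the extension $\sys{B^+\times\Fn(\lambda\times\omega,2)}$, with $\Gamma$ acting trivially on the second factor. By relabelling the new elements, we see that every small subset of $\kappa$ is contained in densely many members of $\KK$.

Let $G\subseteq\KK$ be $V$-generic and let $\BB=\bigcup G$. In $V[G]$, every small subset of $\BB$ is contained in a member of $G$. So $\BB$ is ccc, and by Lemma~\ref{lemma:union} it is a system extending every $B\in G$. Let $H\subseteq\BB$ be $V[G]$-generic. All cardinals up to $\kappa$ are preserved in $V[G][H]$.

We present the iteration $\KK\ast\dot\BB$ by its dense subset
\[\bS=\{\tup{B,b}\mid B\in\KK,\ b\in B^+\},\]
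where $\tup{C,c}\leq\tup{B,b}$ if $B\lessdot C$ and $c\leq b$. Two groups act on $\bS$. The group $\Gamma$ acts by $\pi\tup{B,b}=\tup{B,\pi b}$. The group $\Sigma$ of permutations of $\kappa$ that fix $B_0$ pointwise acts by $\sigma\tup{B,b}=\tup{\sigma B,\sigma b}$, where $\sigma B$ is the copy of the system $B$ along $\sigma$. The two actions commute.

We use the normal filter on $\Sigma\times\Gamma$ generated by the groups $\fix(E)\times\fix(t)$, for small $E\subseteq\kappa$ and finite $t\subseteq I$. If such a group fixes a name, we say that $\tup{E,t}$ \emph{supports} that name. Let $N$ be the symmetric extension given by $G\ast H$. A $B$-name is regarded as an $\bS$-name by replacing each $b$ with $\tup{B,b}$. In particular, the reals $a_i$ and the set $A=\{a_i\mid i\in I\}$ are in $N$. Let $\dot A$ be the canonical name for $A$.

\begin{lemma}\label{lemma:DF}
In $N$, the set $A$ is infinite and Dedekind-finite.
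\end{lemma}
\begin{proof}
The $a_i$ are forced to be distinct. Suppose that $\dot f\in\HS$ is supported by $\tup{E,t}$, and some condition forces that it injects $\omega$ into $\dot A$. Then some $\tup{B,b}$ forces $\dot f(m)=\dot a_i$, for some $m<\omega$ and $i\notin t$. Let $s\supseteq t\cup\{i\}$ support $b$, and let $\pi\in\fix(t)$ map $s\setminus t$ outside of $s$. Then $\tup{B,\pi b}$ forces $\dot f(m)=\dot a_{\pi i}$. By Lemma~\ref{lemma:indep} the two conditions are compatible, a contradiction.
\end{proof}

The next argument is the amalgamation argument of Horowitz and Shelah, with productive systems in place of models of $\MA_{\aleph_1}$.

\begin{lemma}\label{lemma:hartogs}
Every set of ordinals in $N$ belongs to $V[H\cap B]$ for some $B\in G$. In $N$, $\lambda$ injects into the reals if and only if $\lambda<\kappa$.
\end{lemma}
\begin{proof}
Let $\dot x\in\HS$ be supported by $\tup{E,t}$, and suppose that its interpretation $x$ is a set of ordinals. By density there is a productive $B\in G$ with $E\subseteq B$.

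Suppose that $C_1,C_2\in\KK$ extend $B$, that $\tup{C_1,c_1}\forces\xi\in\dot x$, and that $\tup{C_2,c_2}\forces\xi\notin\dot x$. We claim that $\pr(c_1)\wedge\pr(c_2)=0$, where $\pr$ is the projection to $B$. If not, Lemma~\ref{lemma:use}(2) gives $D\in\KK$ extending $C_1$, and an equivariant regular embedding $e\colon C_2\to D$ which is the identity on $B$, such that $c_1\wedge e(c_2)\neq0$. As $C_2$ is small, $e$ extends to a permutation $\sigma$ of $\kappa$. Then $\sigma\in\Sigma$ fixes $\dot x$, so $\sigma\tup{C_2,c_2}\forces\xi\notin\dot x$. But $\tup{D,c_1\wedge e(c_2)}$ extends both this condition and $\tup{C_1,c_1}$.

It follows that $\xi\in x$ if and only if there is a condition $\tup{C,c}\forces\xi\in\dot x$ with $B\lessdot C$ and $\pr(c)\in H\cap B$. So $x\in V[H\cap B]$.

The model $V[H\cap B]$ has fewer than $\kappa$ reals, so $\kappa$ does not inject into the reals in $N$. If $\lambda<\kappa$, then by density some $C\in G$ adds a $\lambda$-sequence of Cohen reals whose name is fixed by $\Gamma$. This name is supported by $\tup{C,\varnothing}$, so the sequence is in $N$.
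\end{proof}

\begin{lemma}\label{lemma:MA}
In $N$, $\MA_\lambda(\ccc_2)$ holds for every $\lambda<\kappa$.
\end{lemma}
\begin{proof}
Let $P\in N$ be a non-empty forcing that is $\ccc_2$ in $N$, and let $\tup{D_\xi\mid\xi<\lambda}\in N$ be a sequence of dense subsets of $P$, with $\lambda\geq1$. Fix names in $\HS$ for $P$, its order and the sequence, and a condition in $G\ast H$, with second coordinate $b_0$, that forces these assumptions. Let $t$ support $b_0$, and be large enough that $\fix(t)$ fixes the three names. Let $T$ be the closure under $\Gamma$ of the set of names appearing in $\dot P$. This is a nominal set of names from $\HS$.

Work in $V[G]$. For a statement $\varphi$ about names from $\HS$, let $\bv\varphi$ be its Boolean value in the completion of $\BB$. As $\Gamma$ does not move the first coordinate of $\bS$, we have $\pi\bv{\varphi(\dot x)}=\bv{\varphi(\pi\dot x)}$. So the values used below are finitely supported, and they belong to $\BB$. Define $h(\varnothing)=1$, and for non-empty finite $F\subseteq T$,
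\[h(F)=b_0\wedge\bv{\text{the members of }F\text{ are in }\dot P\text{ and have a common extension}}.\]
This is an iterand over $\BB$, supported by $t$.

\begin{claim}
$h$ is ccc over $\BB$.
\end{claim}
Let $\PP$ be the usual iteration below $b_0$. Its conditions are the pairs $\tup{b,\tau}$ with $\tau\in T$ and $0\neq b\leq b_0\wedge\bv{\tau\in\dot P}$, and $\tup{b',\tau'}\leq\tup{b,\tau}$ if $b'\leq b\wedge\bv{\tau'\leq\tau}$. An uncountable antichain in $\BB\ast h$ yields one in $\PP$, by choosing names for the common extensions. So it is enough to show that $\PP$ is ccc.

If it is not, Lemma~\ref{lemma:antichain} gives an antichain $Y\subseteq\PP$ of size $\aleph_1$ with a finite support $s$. Then $Y\in V$, and some $B\in G$ contains all the first coordinates of its members. Consider the name
\[\dot y=\{\tup{\tup{B,b},\tau}\mid\tup{b,\tau}\in Y\}.\]
It is fixed by $\fix(s)$. It is also fixed by every $\sigma\in\Sigma$ which fixes $B$ pointwise and fixes the $\aleph_1$ many names $\tau$ involved. So $\dot y\in\HS$. As $\BB$ is ccc, some condition forces that $b\in\dot H$ for uncountably many $\tup{b,\tau}\in Y$, and such a condition is below $b_0$. It forces that $\dot y$ is an antichain in $\dot P$ which is uncountable in the generic extension, and hence also in the symmetric extension. This contradicts the choice of $b_0$, and proves the claim.

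For finite $F\subseteq T$, $\xi<\lambda$ and $\tau\in T$, let
\[w(F,\xi,\tau)=b_0\wedge\bv{\tau\in\dot D_\xi\text{ and }\tau\text{ extends every member of }F}.\]
By density, $b_0\wedge h(F)=\bigvee_{\tau\in T}w(F,\xi,\tau)$, and countably many $\tau$ suffice for this supremum. So there is a small $\Gamma$-invariant $T_0\subseteq T$ such that
\begin{equation}\label{eq:closed}
b_0\wedge h(F)=\bigvee_{\tau\in T_0}w(F,\xi,\tau)\qquad\text{for all finite }F\subseteq T_0\text{ and all }\xi<\lambda.
\end{equation}
Let $h_0$ and $w_0$ be the restrictions of $h$ and $w$ to arguments from $T_0$. They are small, so they are in $V$, and their values lie in some $B\in G$.

In $V$, consider the extensions $C\in\KK$ of $B$ such that either $h_0$ is not ccc over $C$, or $C$ has a generic for $h_0$. They are dense below $B$: first pass to a productive extension, and then apply Lemma~\ref{lemma:use}(1) if $h_0$ is still ccc. By the claim, $h_0$ is ccc over every extension of $B$ in $G$. So some $C\in G$ has a generic for $h_0$, witnessed by a function $g\colon T_0\to C$ supported by $t$.

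Now let $Z=\{\tau\in T_0\mid g(\tau)\in H\}$. Let $F\subseteq Z$ be finite and let $\xi<\lambda$. The set
\[\{F'\in\QQ_{h_0}\mid w_0(F,\xi,\tau)\in H\text{ for some }\tau\in F'\}\]
belongs to $V[H\cap B]$. It is dense below $F$: if $F'\supseteq F$ is a condition, then by \eqref{eq:closed} there is $\tau\in T_0$ with $w_0(F',\xi,\tau)\in H$, and $F'\cup\{\tau\}$ is a condition in the set. By genericity, some $\tau\in Z$ is interpreted as a member of $D_\xi$ that extends the interpretations of all members of $F$. So the interpretations of the members of $Z$ form a directed subset of $P$ that meets every $D_\xi$.

This directed set has the name
\[\{\tup{\tup{C,g(\tau)},\tau}\mid\tau\in T_0,\ g(\tau)\neq0\}.\]
The name is fixed by $\fix(t)$, since $t$ supports $g$. It is fixed by every $\sigma\in\Sigma$ which fixes $C$ pointwise and fixes each member of $T_0$. As $T_0$ is small and $\kappa$ is regular, the name is in $\HS$. So the directed set is in $N$, and its upwards closure is the required filter.
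\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $V\subseteq N\subseteq V[G][H]$, the model $N$ has the same cardinals as $V$ up to $\kappa$. The three statements are Lemmas~\ref{lemma:DF}, \ref{lemma:hartogs} and~\ref{lemma:MA}. The reals are not well-orderable in $N$, so there $\lambda<2^{\aleph_0}$ holds exactly when $\lambda<\kappa$. Therefore Martin's Axiom for $\ccc_2$ forcings holds in $N$, and $\aleph_1<2^{\aleph_0}$.
\end{proof}

\begin{corollary}
Over $\ZF+\aleph_1<2^{\aleph_0}$, Martin's Axiom for $\ccc_2$ forcings, and hence for $\ccc_3$ forcings, implies none of the following: countable choice for sets of reals, $\DC$, $\DC_{\omega_1}$, and the equivalence of $\ccc_2$ and $\ccc_3$.
\end{corollary}
\begin{proof}
Each of the first three implies that every infinite set of reals is Dedekind-infinite. For the last, consider $\Fn(A,2)$ in $N$. It can be linearly ordered, and its antichains are countable unions of finite sets, so it is $\ccc_2$. The set $\{\{\tup{a,1}\}\mid a\in A\}$ is predense. Its countable subsets are finite, so none of them is predense.
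\end{proof}

\section{Open questions}
We have not addressed the parts of \cite[Question~5.1]{BK} that concern Knaster properties. Our results also suggest some new problems.

We formulated Martin's Axiom for well-orderable families of dense sets. In $\ZF$ it also makes sense to allow any family whose cardinality is below that of the continuum (compare \cite{Tachtsis}).

\begin{question}
Is this stronger form of Martin's Axiom consistent with $\aleph_1<2^{\aleph_0}$ and an infinite Dedekind-finite set of reals?
\end{question}

Our construction needs small productive systems, and this forces $\kappa\geq\aleph_3$.

\begin{question}
Does $\ZF+\MA_{\aleph_1}(\ccc_2)$ prove that $\aleph_2\leq2^{\aleph_0}$?
\end{question}

Lemma~\ref{lemma:uf} shows that Martin's Axiom does have some of the non-constructive consequences of the Axiom of Choice.

\begin{question}
Does $\ZF+\DC+\MA_{\aleph_1}(\ccc_2)$ prove that there is a Vitali set?
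\end{question}

Finally, Lemma~\ref{lemma:ideal} gives a necessary condition for the Solovay--Tennenbaum theorem to hold over a model of $\ZF+\DC$.

\begin{question}
Over which models of $\ZF+\DC$ is there a $\ccc_3$ forcing that forces $\MA_{\aleph_1}(\ccc_3)$?
\end{question}

\end{document}
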